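\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Decoherence and the Born Rule:\\ One pointer basis for every interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On Healey's pragmatist view, decoherence determines which claims may be given Born probabilities. Since decoherence is imperfect, it is not clear that these claims fit into a single Boolean algebra. I prove that they very nearly do. For every interaction and every tolerance $\eta$, the system has one orthonormal basis in which all magnitudes of norm at most one that are preserved and recorded with mean square error $\eta$ are diagonal up to mean square error $C\sqrt\eta$. The constant does not depend on the interaction, the dimension or the number of magnitudes, and the square root is optimal. These errors are averaged over initial states. For records in an arbitrary assigned state I prove the bound $C\eta^{1/3}$.
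\end{abstract}

\section{Introduction}

Interpretations of quantum theory give decoherence different jobs. Some ask it to define branches, and others to select the properties a system possesses. Healey~\cite{Healey} asks it to tell an agent which claims about magnitudes have enough content for the Born Rule to apply to them. All these proposals meet the same difficulty. Truth values and probabilities call for a Boolean algebra, but imperfect decoherence marks out a large and vaguely bounded family of claims whose projections need not commute. Healey presupposes that the significant claims contain a Boolean algebra, and works with models in which a pointer basis is given at the outset. This leaves open whether one algebra can serve for all the claims that decoherence licenses.

My aim is to show that one algebra does serve, and to find out how accurately. I assume no pointer basis, no form for the Hamiltonian and no bound on the size of the system. The algebra consists of projections on the system itself, so its elements are claims of the ordinary kind, with no auxiliary system or generalized measurement. For an arbitrary interaction I obtain the optimal order of the error. For an arbitrary state I obtain a weaker power, which may not be optimal.

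\section{The residual problem}\label{sec:problem}

Healey's discussion starts from Zurek's model~\cite{Zurek}, in which a measured system $S$, a pointer $A$ and an environment $E$ reach the state
\begin{equation}\label{eq:zurek}
a\,|+\rangle|{\Uparrow}\rangle|\mathcal E_\Uparrow\rangle+b\,|-\rangle|{\Downarrow}\rangle|\mathcal E_\Downarrow\rangle ,
\qquad \langle\mathcal E_\Uparrow|\mathcal E_\Downarrow\rangle\approx0 .
\end{equation}
Two features make this a model of measurement. The pointer is correlated with $S$, and the reduced state of $A+S$ is almost diagonal in the pointer's position. Both can be expressed without mentioning a basis.

Let $\omega$ be any state of three systems $A,S,E$, let $\rho$ be the reduced state of $A$, and put $d=\dim\HH_A$. All spaces are finite dimensional until Section~\ref{sec:fields}. A \emph{magnitude} is a self-adjoint operator and a \emph{claim} is a projection. Define the \emph{record error} of a magnitude $X$ on $A$ by
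\begin{equation}\label{eq:eps}
\varepsilon(X)=\min_{Y}\tr\omega(X-Y)^2+\min_{Z}\tr\omega(X-Z)^2 ,
\end{equation}
where $Y$ ranges over magnitudes on $S$ and $Z$ over magnitudes on $E$. Each term is a squared distance to a linear subspace, so $\varepsilon$ is a quadratic form in $X$. When $X$ and $Y$ are claims, $\tr\omega(X-Y)^2$ is the probability that they disagree.

The first term of \eqref{eq:eps} measures correlation with $S$. The second is small whenever there is decoherence. Indeed, if $\omega=\psi\psi^*$ is pure and $P$ is a claim, then
\begin{equation}\label{eq:deco}
\min_Z\tr\omega(P-Z)^2\le\|P\,\omega_{AS}\,(1-P)\|_1 .
\end{equation}
To see this, let $\alpha,\beta$ be the unnormalized states of $E$ in $P\psi$ and $(1-P)\psi$, and let $Z$ project onto the positive part of $\alpha-\beta$. The disagreement probability is $\frac12(\tr\alpha+\tr\beta-\|\alpha-\beta\|_1)$. By the Powers--St\o rmer inequality $\|\sqrt\alpha-\sqrt\beta\|_2^2\le\|\alpha-\beta\|_1$~\cite{PS}, this is at most $\|\sqrt\alpha\sqrt\beta\|_1$, which equals the right side of \eqref{eq:deco} by Uhlmann's theorem~\cite{Uhlmann}. So in \eqref{eq:zurek} the claim that the pointer is up has record error at most $|ab\,\langle\mathcal E_\Uparrow|\mathcal E_\Downarrow\rangle|$. Neither term of \eqref{eq:eps} can be dropped: in a Bell state of $A$ and $S$, every magnitude on $A$ has a perfect record in $S$.

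Healey also requires that a significant claim be stable under the interaction that decoheres it. An \emph{interaction} is an isometry $W:\HH\to\HH'\otimes\HH_E$, where $\HH$ and $\HH'$ are the system's spaces before and after, and $d=\dim\HH$. Any evolution with an initially uncorrelated environment has this form once $E$ includes a purifying system. Put
\begin{equation}\label{eq:epsW}
\varepsilon_W(X)=\frac1d\min_Y\|(Y\otimes1)W-WX\|_2^2+\frac1d\min_Z\|(1\otimes Z)W-WX\|_2^2 .
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm; $\|\cdot\|$ will denote the operator or vector norm. The two terms are the mean square errors with which the system preserves $X$ and the environment records it, averaged over a uniformly random initial state. This is a special case of \eqref{eq:eps}. In the state $d^{-1/2}\sum_i|i\rangle\otimes W|i\rangle$, with the first factor as $A$, one has $\rho=1/d$ and $\varepsilon(X^{T})=\varepsilon_W(X)$.

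Healey holds that significance comes in degrees~\cite{HealeyI}, and I take these errors to measure the degree. The problem is then whether \emph{all} magnitudes with small error are close to \emph{one} commuting family.

When the error vanishes the answer is known. Elby and Bub~\cite{EB} proved the uniqueness of triorthogonal decompositions. Sharp observables that are exactly preserved and exactly recorded commute (see B\'eny~\cite{Beny}), and Girard, Cheng and Cao~\cite{GCC} have developed this into an algebraic account of objectivity. Riedel~\cite{Riedel} showed that exact records yield a joint branch decomposition even when their regions overlap in certain ways, and listed stability under imperfect records as unresolved. Gu~\cite{Gu} bounds the distance to an ideal shared record for a given pointer.

The closest approximate results are of two kinds. Brand\~ao, Piani and Horodecki~\cite{BPH} and Qi and Ranard~\cite{QR} show that most fragments of a large environment learn only about one POVM. Their theorems cover poorly recorded information too, but they do not supply projections, and the number of fragments they require grows with $d$. Results of the second kind do supply projections. De la Salle~\cite{dlS} rounds a single almost orthogonal POVM in a state-dependent norm. Chao \emph{et al.}~\cite{CRSV} and Filonov and Kachkovskiy~\cite{FK} round almost commuting families, with bounds that deteriorate as the family grows. But for a macroscopic pointer both the dimension and the number of significant claims are enormous, so a useful bound must be independent of both.

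\section{How to resolve it}\label{sec:results}

Given an orthonormal basis of $\HH_A$, define
\[
\err(X)=\min_D\tr\rho\,(X-D)^2 ,
\]
where $D$ ranges over magnitudes diagonal in that basis. For an interaction, take $\rho=1/d$ on $\HH$. The letter $C$ always denotes an absolute constant, which may change from line to line.

\begin{theorem}\label{thm:sharp}
For every interaction $W$ and every $\eta\in(0,1]$ there is an orthonormal basis of $\HH$ such that
\[
\err(X)\le C\sqrt\eta\qquad\text{for all $X$ with $\|X\|\le1$ and $\varepsilon_W(X)\le\eta$.}
\]
More generally, suppose $\rho$ is invertible, and let $\kappa$ be the ratio of its largest to its smallest eigenvalue. For every $u\ge1$ there is an orthonormal basis of $\HH_A$ such that, for all $X$,
\begin{equation}\label{eq:sharp}
\err(X)\le C\kappa\,\bigl(u\,\varepsilon(X)+\|X\|^2/u\bigr).
\end{equation}
\end{theorem}

The first statement is the case $\kappa=1$, $u=\eta^{-1/2}$ of the second. At the price of a smaller exponent, nothing need be assumed about the state.

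\begin{theorem}\label{thm:any}
For every state $\omega$ and every $u\ge1$ there is an orthonormal basis of $\HH_A$ such that, for all $X$,
\[
\err(X)\le C\,\bigl(u^2\varepsilon(X)+\|X\|^2/u\bigr).
\]
Taking $u=\eta^{-1/3}$ gives $\err(X)\le C\eta^{1/3}$ whenever $\|X\|\le1$ and $\varepsilon(X)\le\eta\le1$. If $d\ge2\operatorname{rank}\rho$, there is a basis such that $\err(X)\le C\varepsilon(X)$ for all $X$.
\end{theorem}

In both theorems the bound is achieved by a $D$ with $\|D\|\le\|X\|$, and $D$ can be taken to be a projection whenever $X$ is one.

\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1]$ there is an interaction $W$ such that, for every orthonormal basis, some claim $P$ has $\varepsilon_W(P)\le\eta$ and $\err(P)\ge\sqrt\eta/12$.
\end{theorem}

These theorems say to what the Born Rule may be applied. Fix a tolerance $\eta$ and a basis $\{w_k\}$ from Theorem~\ref{thm:sharp} or~\ref{thm:any}. Each claim $P$ with record error at most $\eta$ has a diagonal substitute $Q_P$ with $\tr\rho(P-Q_P)^2\le\zeta$, where $\zeta$ is the bound given by the theorem. Each $w_k$ assigns a truth value to every substitute, and the numbers $\langle w_k|\rho|w_k\rangle$ form an ordinary probability distribution over these assignments.

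This distribution agrees with what the records show. If a claim $Y$ on $S$ or $E$ disagrees with $P$ with probability at most $\eta$, the triangle inequality gives $\tr\omega(Q_P-Y)^2\le2(\zeta+\eta)$. So if $l$ such records can be read together, their joint distribution is within $2l(\zeta+\eta)$ in total variation of that of the substitutes. The basis is fixed before anyone decides which records to read.

\section{From records to a basis}\label{sec:any}

An \emph{ensemble} for $\rho$ is a finite family of vectors $y_z$, possibly zero, with $\sum_zy_zy_z^*=\rho$. The \emph{weight} of a member is $\|y_z\|^2$. Write $F$ for the matrix with columns $y_z$. The \emph{spread} of the family is the quadratic form
\begin{equation}\label{eq:spread}
e(X)=\sum_z\|(X-s_z)y_z\|^2=\min_s\|XF-Fs\|_2^2 ,\qquad s_z=\frac{\langle y_z|X|y_z\rangle}{\|y_z\|^2},
\end{equation}
where the minimum is over real diagonal matrices $s$, and $s_z=0$ if $y_z=0$. Thus $e(X)$ is the average variance of $X$ in the members. Inequalities between quadratic forms are understood to hold for every argument.

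The plan is to find an ensemble of small spread, shorten it until $d$ members carry almost all its weight, and orthogonalize those members. The first step applies the argmax method of Jeronimo, Wu and Xu~\cite{JWX}. The main work lies in getting from an ensemble to a basis.

\begin{lemma}\label{lem:ensemble}
There is an ensemble for $\rho$ with $e\le\varepsilon$.
\end{lemma}

\begin{proof}
For a unit vector $a$, let $\Var_a(X)$ be the variance of $X$ in $a$. The pairs (state, spread) that come from ensembles form the convex hull of the pairs $(aa^*,\Var_a)$, which is compact. Suppose it misses the closed convex set $\{(\rho,e):e\le\varepsilon\}$. A separating functional must be nonnegative on nonnegative forms, so it acts on forms as a sum of evaluations. Hence there are magnitudes $h,X_1,\dots,X_l$ with
\begin{equation}\label{eq:sep}
\tr h\rho+\sum_i\varepsilon(X_i)<\min_a\Bigl(\langle a|h|a\rangle+\sum_i\Var_a(X_i)\Bigr).
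\end{equation}
With optimal $Y_i,Z_i$, the left side is the expectation in $\omega$ of
\[
G=h+\sum_i\bigl[(X_i-Y_i)^2+(X_i-Z_i)^2\bigr].
\]
Let $\varphi$ be an eigenvector for the least eigenvalue of $G$. Choose unit vectors $a,b,c$ of $A,S,E$ that maximize $|\langle abc|\varphi\rangle|$, and rescale $\varphi$ so that $\langle abc|\varphi\rangle=1$. By maximality, contracting $\varphi$ with any two of $a,b,c$ returns the third.

Fix $i$ and drop the index. Write $Xa=xa+a'$ with $a'\perp a$, and likewise $Yb=yb+b'$ and $Zc=zc+c'$. Then
\[
\langle abc|(X-Y)^2|\varphi\rangle=(x-y)^2+\|a'\|^2+\|b'\|^2-2\langle a'b'c|\varphi\rangle ,
\]
and similarly for $Z$. Put $g=(\langle b'c|+\langle bc'|)\varphi\in\HH_A$. For complex $t$, contracting $\varphi$ with $(b+tb')\otimes(c+tc')$ gives $a+\bar tg+\bar t^{\,2}g'$ for some vector $g'$. By maximality its squared norm is at most $(1+|t|^2\|b'\|^2)(1+|t|^2\|c'\|^2)$. Averaging over the phase of $t$ and letting $t\to0$ gives $\|g\|^2\le\|b'\|^2+\|c'\|^2$. Therefore
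\[
\operatorname{Re}\langle abc|(X-Y)^2+(X-Z)^2|\varphi\rangle\ge2\|a'\|^2+\|g\|^2-2\|a'\|\|g\|\ge\|a'\|^2=\Var_a(X).
\]
So the least eigenvalue of $G$, which equals $\langle abc|G|\varphi\rangle$, is at least $\langle a|h|a\rangle+\sum_i\Var_a(X_i)$. This contradicts \eqref{eq:sep}.
\end{proof}

Orthogonalization will use the polar decomposition. The following estimates are of the kind introduced by Araki and Yamagami~\cite{AY}.

\begin{lemma}\label{lem:polar}
Let $F$ be a $d\times m$ matrix with $m\ge d$. Write $F=\tau^{1/2}U$, where $\tau=FF^*$ and $UU^*=1$. For self-adjoint $X$ and $s$, put $\Delta=XF-Fs$ and $\Theta=XU-Us$. Then
\begin{enumerate}
\item[(i)] $\|\tau^{1/2}\Theta\|_2^2\le2\|\Delta\|_2^2$;
\item[(ii)] $\|[X,\tau^{1/2}]\|_2^2\le2\|\Delta\|_2^2$;
\item[(iii)] if $\tau\ge1$, then $\|\Theta\|_2\le\|\Delta\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use bases in which $U=(1\ \,0)$ and $\tau^{1/2}$ is diagonal with entries $\sigma_i$. For $j>d$ we have $\Delta_{ij}=\sigma_i\Theta_{ij}$. For $i,j\le d$ we have $\Theta_{ij}=X_{ij}-s_{ij}$ and $\Delta_{ij}=\sigma_jX_{ij}-\sigma_is_{ij}$, so that
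\[
\Delta_{ij}+\overline{\Delta_{ji}}=(\sigma_i+\sigma_j)\Theta_{ij},\qquad
\sigma_j\Delta_{ij}-\sigma_i\overline{\Delta_{ji}}=(\sigma_j^2-\sigma_i^2)X_{ij}.
\]
The first identity gives $\sum_{i,j\le d}(\sigma_i+\sigma_j)^2|\Theta_{ij}|^2\le4\sum_{i,j\le d}|\Delta_{ij}|^2$. This proves (iii), and it proves (i) because $|\Theta_{ij}|=|\Theta_{ji}|$ on this block. The second gives $(\sigma_i-\sigma_j)^2|X_{ij}|^2\le|\Delta_{ij}|^2+|\Delta_{ji}|^2$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that $d$ members of an ensemble for $\rho$ carry weight at least $1-\delta$. Then there is an orthonormal basis in which every $X$ has a diagonal $D$ with $\|D\|\le\|X\|$ and
\[
\tr\rho(X-D)^2\le4e(X)+4\delta\|X\|^2 .
\]
If $X$ is a projection, $D$ can be taken to be one.
\end{lemma}

\begin{proof}
Let $F$ be the square matrix formed by these members. The columns of its polar factor $U$ are an orthonormal basis. Take $s$ as in \eqref{eq:spread} and put $D=UsU^*$. Lemma~\ref{lem:polar}(i) gives $\tr\tau(X-D)^2\le2e(X)$. The operator $\rho-\tau$ is positive with trace at most $\delta$, so it contributes at most $4\delta\|X\|^2$. If $X$ is a projection, replace each $s_z$ by the nearer of $0$ and $1$. Since $\min(s_z,1-s_z)\le2s_z(1-s_z)$, this at most doubles $\|XF-Fs\|_2^2$.
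\end{proof}

It remains to shorten the ensemble. There are $d^2$ independent magnitudes to control, but only $O(d)$ of them can have small spread. This observation lets one use the barrier method of Batson, Spielman and Srivastava~\cite{BSS}, with two families as in~\cite{BDM} and summands of higher rank as in~\cite{dCHS}.

\begin{lemma}\label{lem:short}
Let $\rho$ have rank $n$ and an ensemble of spread $e$. For every $m\ge d$, it has an ensemble with $m$ members and spread at most $C\bigl(\frac{m}{m-n+1}\bigr)^2e$.
\end{lemma}

\begin{proof}
Discard zero members and write $y_z=\rho^{1/2}v_z$, with $\sum_zv_zv_z^*=1$ on the support of $\rho$. Put $q_z(X)=\|(X-s_z)y_z\|^2$ and $N(X)=\tr\rho X^2$. Use $N$ as an inner product on magnitudes, modulo its null space. The form $N-e$ is the sum of the rank one forms
\[
\frac{\langle y_z|X|y_z\rangle^2}{\|y_z\|^2}\le\|Xy_z\|^2\le\|v_z\|^2N(X),
\]
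so its trace is at most $n$. Hence the span $\mathcal L$ of the eigenvectors of $e$ with eigenvalues in $(0,\frac12]$ has dimension at most $2n$. Represent $q_z$ on $\mathcal L$ in an $e$-orthonormal basis, and set $J_z=q_z|_{\mathcal L}\oplus v_zv_z^*$. These positive matrices have size at most $3m$ and sum to the identity.

Put $\gamma=(m-n+1)/2m$ and $K=8/\gamma^2$. I claim there are numbers $t_z\ge0$, at most $m$ of them nonzero, such that
\begin{equation}\label{eq:bss}
G_-:=\sum_zt_zv_zv_z^*\ge1,\qquad G_+:=\sum_zt_zJ_z\le K .
\end{equation}
Start with $G_\pm=0$ and add one term at a time. With $\ell_j=j-n/(1-\gamma)$ and $h_j=(6m+2j)/\gamma$, the conditions to be maintained after $j$ steps are
\[
G_->\ell_j,\quad\tr(G_--\ell_j)^{-1}\le1-\gamma,\qquad G_+<h_j,\quad\tr(h_j-G_+)^{-1}\le\gamma/2 .
\]
They hold for $j=0$. If they hold for $j$, then $R_-=(G_--\ell_{j+1})^{-1}$ and $R_+=(h_{j+1}-G_+)^{-1}$ are positive. Define
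\begin{align*}
\alpha&=\tr R_--\tr(G_--\ell_j)^{-1}, & a_z&=\langle v_z|R_-^2|v_z\rangle/\alpha-\langle v_z|R_-|v_z\rangle,\\
\beta&=\tr(h_j-G_+)^{-1}-\tr R_+, & b_z&=\tr(R_+^2J_z)/\beta+\tr(R_+J_z).
\end{align*}
Adding the term $z$ with coefficient $t$ preserves the conditions if $b_z\le1/t\le a_z$, because
\begin{align*}
\tr(R_-^{-1}+tv_zv_z^*)^{-1}&=\tr R_--\frac{\langle v_z|R_-^2|v_z\rangle}{1/t+\langle v_z|R_-|v_z\rangle},\\
\tr(R_+^{-1}-tJ_z)^{-1}&\le\tr R_++\frac{\tr(R_+^2J_z)}{1/t-\tr(R_+J_z)} .
\end{align*}
The second line uses $(1-B)^{-1}\le1+B/(1-\tr B)$ for $B\ge0$ with $\tr B<1$.

Since $\beta\ge(2/\gamma)\tr R_+^2$, we have $\sum_zb_z\le\gamma$. If $x_i$ are the eigenvalues of $R_-^{-1}$, then $\alpha=\sum_i1/(x_i(x_i+1))$ and $\sum_i1/(x_i+1)\le1$. By Cauchy--Schwarz,
\[
\tr R_-^2-\alpha=\sum_i\frac1{x_i^2(x_i+1)}\ge\alpha^2 ,
\]
and so $\sum_za_z\ge1+\alpha-\tr R_-\ge\gamma$. Thus a suitable $z$ and $t$ exist. After $m$ steps, $G_-\ge\ell_m+1/(1-\gamma)\ge\gamma m$ and $G_+\le8m/\gamma$. Dividing by $\gamma m$ proves \eqref{eq:bss}.

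Let $F$ be the $d\times m$ matrix of the nonzero vectors $\sqrt{t_z}\,y_z$, padded with zeros, and let $e'=\sum_zt_zq_z$ be its spread. By \eqref{eq:bss}, $\rho\le FF^*\le K\rho$. Split $X=X_0+X_1+X_2$ according as the eigenvalue of $e$ is zero, in $(0,\frac12]$, or larger. Every $q_z$ vanishes on $X_0$. Also $e'(X_1)\le Ke(X_1)$ and $e'(X_2)\le KN(X_2)\le2Ke(X_2)$. Hence $e'\le4Ke$.

Finally, let $U$ be the polar factor of $F$. The columns of $\rho^{1/2}U$ form an ensemble for $\rho$, and
\[
X\rho^{1/2}U-\rho^{1/2}Us=[X,\rho^{1/2}]\,U+\rho^{1/2}(XU-Us).
\]
Apply Lemma~\ref{lem:polar}(ii) to the original ensemble, padded with zeros if necessary, and Lemma~\ref{lem:polar}(i) to $F$. The new spread is at most $4e+4e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Apply Lemmas~\ref{lem:ensemble} and~\ref{lem:short} with $m=d+\lfloor d/u\rfloor$. Since $m\le2d$ and $m-n+1\ge d/u$, the spread is at most $Cu^2\varepsilon$. The lightest $m-d$ members carry weight at most $1/u$, so Lemma~\ref{lem:round} gives the first bound. If $d\ge2n$, take $m=d$ instead. The spread is then at most $C\varepsilon$, and $\delta=0$.
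\end{proof}

\section{How to sharpen it}\label{sec:sharp}

Selecting members cost a factor $u^2$. To reduce this to $u$, I deform an ensemble with $2d$ members gradually, until its weight is concentrated on $d$ of them.

Let $V:\HH_A\to\mathbb C^{2d}$ be an isometry, with range projection $\Pi=VV^*$ and $p_z=\Pi_{zz}$. The columns of $V^*/\sqrt d$ form an ensemble for $1/d$ with weights $p_z/d$. For real diagonal $s$, put
\[
L(s)=\|(1-\Pi)s\Pi\|_2^2=\tr\Pi s^2-\tr\Pi s\Pi s=\frac12\sum_{x,z}|\Pi_{xz}|^2(s_x-s_z)^2 .
\]
For every $X$,
\begin{equation}\label{eq:pyth}
\|sV-VX\|_2^2=L(s)+\|V^*sV-X\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $T$ be a positive diagonal matrix whose entries differ by a factor of at most $2$. Let $V'=TV(V^*T^2V)^{-1/2}$, with associated form $L'$. Then
\[
L'(s)+\|V'^*sV'-V^*sV\|_2^2\le4L(s),\qquad L(s)\le4L'(s).
\]
\end{lemma}

\begin{proof}
Rescale so that $1\le T\le2$. Apply Lemma~\ref{lem:polar}(iii) to $F=V^*T$ and $X=V^*sV$. Here $U=V'^*$ and $\Delta=(XV^*-V^*s)T$, so $\|\Delta\|_2^2\le4L(s)$. Now \eqref{eq:pyth} gives the first inequality. The second follows by applying the first to $V'$ and $T^{-1}$.
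\end{proof}

\begin{lemma}\label{lem:main}
For every isometry $V_0:\HH_A\to\mathbb C^{2d}$ and every $u\ge1$, there is an isometry $V:\HH_A\to\mathbb C^{2d}$ such that $\sum_zp_z(1-p_z)\le Cd/u$ and, for all $X$ and $s$,
\[
\|sV-VX\|_2^2\le Cu\,\|sV_0-V_0X\|_2^2 .
\]
\end{lemma}

The form $L$ is the covariance of the determinantal measure of $\Pi$~\cite{Lyons}. The proof localizes this measure by a martingale, in the sense of Chen and Eldan~\cite{CE}, while a barrier controls $L$ in all directions at once. Random walks have been used for spectral sparsification by Reis and Rothvoss~\cite{RR}. No result from these papers is needed.

\begin{proof}
\emph{A single move.} Fix $z$ with $p=p_z\in(0,1)$, and let $\delta_z$ be its coordinate vector. Let $\Pi_0$ project onto the vectors in the range of $\Pi$ that vanish at $z$. Then
\[
\Pi=\Pi_0+ww^*,\qquad w=\Pi\delta_z/\sqrt p=\sqrt p\,\delta_z+\sqrt{1-p}\;\nu ,
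\]
where $\nu$ is a unit vector orthogonal to $\delta_z$ and to the range of $\Pi_0$. Multiplying coordinate $z$ by $\lambda>0$ leaves $\Pi_0$ and $\nu$ unchanged and multiplies the odds $p/(1-p)$ by $\lambda^2$.

Adding a constant to $s$ does not change $L(s)$, so suppose $s_z=0$. As a function of $p$,
\[
L(s)=\text{const}+(1-p)\bigl(\|s\nu\|^2-2\|\Pi_0s\nu\|^2\bigr)-(1-p)^2\langle\nu|s|\nu\rangle^2 .
\]
This is concave in $p$. Its derivative has absolute value at most $\|s\nu\|^2$, since $\|\Pi_0s\nu\|^2+\langle\nu|s|\nu\rangle^2\le\|s\nu\|^2$. Define
\[
b_z(s)=\sum_x|\Pi_{xz}|^2(s_x-s_z)^2=p(1-p)\|s\nu\|^2,\qquad\text{so that}\quad\sum_zb_z=2L .
\]
A \emph{move at $z$} replaces $p$ by $p\pm p(1-p)/2$, each sign having probability $\frac12$. This requires $\lambda^2\in[\frac12,2]$. If $p\in\{0,1\}$, the move does nothing. In either case the new form $L'$ satisfies
\begin{equation}\label{eq:move}
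-b_z/2\le L'-L\le b_z/2,\qquad\EE L'\le L .
\end{equation}

Put $t_x=\sqrt{p_x(1-p_x)}$ and $g=\sum_xt_x$. Since $t_x^2$ is the value of $L$ at the indicator of $x$, each $t_x$ is concave in $p$. For $x=z$ its second derivative is $-\frac14(p(1-p))^{-3/2}$, which is at most $-1/(8t_z^3)$ throughout the interval of the move. Hence
\begin{equation}\label{eq:gain}
\EE g'\le g-t_z/64 .
\end{equation}

\emph{The process.} Start from $V_0V_0^*$ and proceed in stages of $d$ steps. At each step choose $z$ uniformly among the indices not yet chosen in the current stage. There are always more than $d$ of these. Either make the move at $z$ or refuse it, by the following rule.

Let $L^{(j)}$ be the form after $j$ steps. By Lemma~\ref{lem:tilt} all these forms have the same null space, and each $b_z$ vanishes on it. Divide by this space and use $L^{(0)}$ as the inner product, so that forms become symmetric matrices of size at most $2d$. Set
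\[
\theta=\frac1{512\,d},\qquad c=\frac{\theta d}8,\qquad M_j=\tfrac12(1-\theta)^jL^{(j)} .
\]
We shall see that $M_j<1$ always. For the next step put
\[
M=(1-\theta)M_j,\qquad R=(1-M)^{-1},\qquad B_z=\tfrac12(1-\theta)^{j+1}b_z ,
\]
so that $\sum_zB_z=2M$. Make the move if $\tr RB_z\le c$, and otherwise refuse it.

\emph{The barrier.} Write $M_{j+1}=M+\Gamma$. If the move is refused, $\Gamma=0$. If it is made, put $\hat\Gamma=R^{1/2}\Gamma R^{1/2}$ and $\hat B=R^{1/2}B_zR^{1/2}$. By \eqref{eq:move}, $\hat\Gamma=\frac12\hat B^{1/2}O\hat B^{1/2}$ for some $O$ with $\|O\|\le1$. Since $\|\hat B\|\le c$, we get $\|\hat\Gamma\|\le c/2$ and $\hat\Gamma^2\le c\hat B/4$. In particular $M_{j+1}<1$, and $M_0=\frac12$ starts the induction.

Consider the potential
\[
\Psi(M)=\tr M^2(1-M)^{-1}=\tr\bigl((1-M)^{-1}-1-M\bigr).
\]
From $(1-\hat\Gamma)^{-1}\le1+\hat\Gamma+2\hat\Gamma^2$ we obtain
\[
\Psi(M_{j+1})\le\Psi(M)+\tr\bigl((R^2-1)\Gamma\bigr)+\tfrac c2\tr(R^2B_z),
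\]
which also holds for a refusal. The middle term has nonpositive mean by \eqref{eq:move}. Put $\Lambda=\tr M(R^2-1)$. Averaging over the sign and over $z$, given the past, yields
\[
\EE\Psi(M_{j+1})\le\Psi(M)+\tfrac\theta8\Lambda+\tfrac\theta8\tr M .
\]
Comparing eigenvalues gives $\Lambda\ge2\Psi(M)$, and convexity of $x^2/(1-x)$ gives $\Psi(M_j)\ge\Psi(M)+\theta\Lambda$. As $\theta\le\frac1{12}$, these imply $\Psi(M)+\theta\Lambda/8\le(1-\frac32\theta)\Psi(M_j)$. Taking full expectations,
\[
\EE\Psi(M_{j+1})\le(1-\tfrac32\theta)\,\EE\Psi(M_j)+\tfrac\theta8\,\EE\tr M_j,\qquad
\EE\tr M_{j+1}\le(1-\theta)\,\EE\tr M_j .
\]
Both quantities start at most $d$. By induction both are at most $d(1-\theta)^j$.

At most $2\tr(RM)/c$ indices would be refused, and $\tr RM=\Psi(M)+\tr M\le\Psi(M_j)+\tr M_j$. So the next step is refused with probability at most $4(1-\theta)^j/c$. Put $q=(1-\theta)^d$, which lies between $1-\frac1{512}$ and $e^{-1/512}$. The number $f_k$ of refusals in stage $k=0,1,\dots$ then satisfies $\EE f_k\le Cdq^k$.

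\emph{Progress.} Let $g_k$ be the value of $g$ at the start of stage $k$. Within a stage each coordinate is rescaled at most once, so by Lemma~\ref{lem:tilt} each $t_z$ stays at least half its value at the start of the stage. Each index is chosen during the stage with probability $\frac12$, and $t_z\le\frac12$. Summing \eqref{eq:gain} over the moves made gives
\[
\EE g_{k+1}\le\EE g_k-\tfrac1{128}\bigl(\tfrac12\EE g_k-\tfrac12\EE f_k\bigr)\le\bigl(1-\tfrac1{256}\bigr)\EE g_k+Cdq^k .
\]
Since $g_0\le d$ and $q\ge1-\frac1{512}$, it follows that $\EE g_k\le Cdq^k$.

\emph{The isometry.} Take the least $k$ with $q^{-k}\ge u$, and a realization of the process in which $g_k\le Cd/u$. Then $\sum_zp_z(1-p_z)\le Cd/u$ after $k$ stages. Define $V_{i+1}$ from $V_i$ as in Lemma~\ref{lem:tilt}, using the rescalings made in stage $i$, and put $X_i=V_i^*sV_i$. The barrier gives $L^{(id)}\le2q^{-i}L^{(0)}$, so
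\[
\|X_{i+1}-X_i\|_2\le2\sqrt{2q^{-i}L^{(0)}(s)} .
\]
Summing this geometric series and using \eqref{eq:pyth} for $V_k$, we find
\[
\|sV_k-V_kX\|_2\le Cq^{-k/2}\sqrt{L^{(0)}(s)}+\|X_0-X\|_2 .
\]
Since $q^{-k}\le2u$, equation \eqref{eq:pyth} for $V_0$ shows that $V=V_k$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\lambda_-$ and $\lambda_+$ be the extreme eigenvalues of $\rho$. Lemmas~\ref{lem:ensemble} and~\ref{lem:short} give an ensemble $F$ with $2d$ members and spread at most $C\varepsilon$. Let $V_0^*$ be its polar factor. Lemma~\ref{lem:polar}(iii), applied to $F/\sqrt{\lambda_-}$, gives
\[
\min_s\|sV_0-V_0X\|_2^2\le C\varepsilon(X)/\lambda_- .
\]
With $V$ from Lemma~\ref{lem:main}, the columns of $V^*/\sqrt d$ therefore form an ensemble for $1/d$ of spread at most $Cu\varepsilon/(d\lambda_-)$.

Let $I$ index the $d$ largest $p_z$, and let $\xi$ be the least of them. Because $\sum_zp_z=d$, the sums $\sum_{z\in I}(1-p_z)$ and $\sum_{z\notin I}p_z$ have a common value $x$. Then
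\[
\sum_zp_z(1-p_z)\ge\xi x+(1-\xi)x=x .
\]
So the members outside $I$ carry weight $x/d\le C/u$. Lemma~\ref{lem:round} now gives a basis with
\[
\frac1d\tr(X-D)^2\le\frac{Cu\,\varepsilon(X)}{d\lambda_-}+\frac{C\|X\|^2}u .
\]
Multiply by $d\lambda_+$. Since $\rho\le\lambda_+$ and $d\lambda_+\le\kappa$, this proves \eqref{eq:sharp}.
\end{proof}

\section{Why the square root is needed}\label{sec:lower}

An environment can almost perfectly record more almost exclusive alternatives than the system has dimensions. This is what limits the accuracy of any basis.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $d=\lceil\sqrt{3/\eta}\,\rceil$, so that $2\le d\le3/\sqrt\eta$. Let $a_0,\dots,a_d\in\mathbb C^d$ be unit vectors forming a regular simplex, with $\langle a_i|a_j\rangle=-1/d$ for $i\ne j$. The claims $P_i=a_ia_i^*$ sum to $(d+1)/d$. Hence
\[
W=\sqrt{\frac d{d+1}}\;\sum_{j=0}^dP_j\otimes|j\rangle
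\]
is an interaction. Choosing $Y=P_i$ and $Z=|i\rangle\langle i|$ in \eqref{eq:epsW} gives
\[
\varepsilon_W(P_i)\le\frac1{d+1}\sum_{j\ne i}\bigl(\|[P_i,P_j]\|_2^2+\|P_jP_i\|_2^2\bigr)\le\frac3{d^2}\le\eta .
\]

Let $\{w_k\}$ be any orthonormal basis. Two of the $d+1$ vectors, say $a_i$ and $a_j$, have their largest overlap with the same $w_k$. Their squared overlaps with it sum to at most $\|P_i+P_j\|=1+1/d$. So one of them, say $a_i$, has $\max_k|\langle w_k|a_i\rangle|^2\le\frac34$. Then
\[
\err(P_i)=\frac1d\Bigl(1-\sum_k|\langle w_k|a_i\rangle|^4\Bigr)\ge\frac1{4d}\ge\frac{\sqrt\eta}{12}.\qedhere
\]
\end{proof}

The example also shows why the errors must refer to a state or to an average over states. Every $P_i$ is preserved and recorded with mean square error at most $3/d$ even in the worst initial state. Yet in every basis some $P_i$ is at operator distance at least $\frac12$ from all diagonal projections. So as $d$ grows, the worst-case record error vanishes while the worst-case error of every Boolean algebra stays bounded away from zero.

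\section{Photons and fields}\label{sec:fields}

Healey grounds talk of photons in claims about detectors, and talk of field values in decoherence of the field. The systems involved have infinitely many levels. Because the constants above do not depend on dimension, the conclusion extends to them.

\begin{corollary}
Let the three Hilbert spaces be separable, with $\HH_A$ infinite dimensional, and define $\varepsilon$ and $\err$ by infima over bounded magnitudes. For every density operator $\omega$ and every $\delta>0$, there is an orthonormal basis of $\HH_A$ such that
\[
\err(X)\le C\varepsilon(X)+\delta\|X\|^2
\]
for all bounded magnitudes $X$.
\end{corollary}

\begin{proof}
Since $Y$ and $Z$ commute with $X$, clipping their spectra to $[-\|X\|,\|X\|]$ cannot increase the record error. Choose a state $\omega'$, supported on a product of finite dimensional subspaces, with $\|\omega-\omega'\|_1\le\delta'$. Then $\varepsilon'(X)\le\varepsilon(X)+8\delta'\|X\|^2$. Double the dimension of the subspace of $\HH_A$, and let $\Pi$ project onto the result. By orthogonality,
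\[
\varepsilon'(X)\ge\varepsilon'(\Pi X\Pi)+\|(1-\Pi)X\rho'^{1/2}\|_2^2 .
\]
Apply the last part of Theorem~\ref{thm:any} on the range of $\Pi$, extend the basis arbitrarily, and extend $D$ by zero. This gives $\tr\rho'(X-D)^2\le C\varepsilon'(X)$ with $\|D\|\le\|X\|$. Returning to $\rho$ costs at most $4\delta'\|X\|^2$. Now take $\delta'$ to be a small enough multiple of $\delta$.
\end{proof}

So $A$ may be a collection of field modes, with no cutoff on occupation numbers, together with any detectors. Well recorded claims about photon numbers, field amplitudes and detector clicks are then all nearly diagonal in one basis. The corollary does not say which of these a given coupling will record. That is a dynamical question of the kind studied by Anglin and Zurek~\cite{AZ}. It says that the answers cannot conflict by more than the stated error.

\section{Conclusion}

Given a division into subsystems and a tolerance, the claims that decoherence licenses can all be replaced by members of one Boolean algebra of claims about the same system. For an arbitrary interaction the mean square error of this replacement is at most of the order of the square root of the tolerance, and that order is optimal. For an arbitrary state the best exponent lies between $\frac13$ and $\frac12$, and I have not determined it. The basis need not be unique, and its algebra may include claims too fine to be recorded. Nor do the theorems explain why one outcome occurs rather than another. They show that an agent who applies the Born Rule to well recorded claims can use a single classical probability space for all of them.

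\end{document}
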